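\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\geo}{\mathsf g}
\newcommand{\horo}{\mathsf h}
\newcommand{\mar}{\mathsf n}
\newcommand{\eps}{\epsilon}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
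\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Horocycle flows on abelian covers via the Hopf argument]
{Horocycle flows on abelian covers via the Hopf argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castorrini and Ravotti on the ergodic integrals of the unit speed horocycle flow on $\Z^d$-covers of compact surfaces of variable negative curvature. The main step is a quantitative Hopf argument in $L^2$. It uses no symbolic dynamics, no anisotropic Banach spaces, no Dolgopyat estimate, and no previously known rate of mixing. The proof applies to H\"older observables and removes a factor $\log\log T$ from the error term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
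\tableofcontents

\section{Introduction}

When a conservative ergodic flow $(\varphi_t)$ preserves an infinite measure $\mu$, no normalization makes its ergodic integrals converge almost everywhere to a finite nonzero limit \cite{Aar}. By the ratio ergodic theorem, the fluctuations responsible for this are shared by all integrable observables. It is therefore natural to look for a formula
\begin{equation}\label{eq:goal}
\int_0^T f(\varphi_s x)\diff s=a(T)\,\Phi_T(x)\,\mu(f)+\text{error},
\end{equation}
in which the rate $a(T)$ and the fluctuating factor $\Phi_T(x)$ do not depend on $f$.

For horocycle flows on $\Z^d$-covers of compact hyperbolic surfaces, such a formula was found by Ledrappier and Sarig \cite{LeSa}, using symbolic dynamics. Related asymptotics for correlations on these covers are due to Oh and Pan \cite{OhPan} and to Dolgopyat, N\'andori and P\`ene \cite{DNP}. Castorrini and Ravotti \cite{CaRa} proved \eqref{eq:goal}, with an error term, for the unit speed horocycle flow in variable curvature. They let twisted transfer operators act on anisotropic Banach spaces, prove Lasota--Yorke inequalities for the semigroup and for its resolvent, adapt a Dolgopyat estimate from the theory of contact flows, and analyze the peripheral spectrum.

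In this paper we prove their theorem without these tools (Theorem \ref{thm:A}). We work with the operators
\[
A_tf(x)=\int_0^1 f(\geo_{-t}\mar_sx)\diff s,
\]
where $\geo_t$ is the geodesic flow and $\mar_s$ is the horocycle flow in the Margulis parametrization. Marcus \cite{Marcus} and Coud\`ene \cite{Cou} deduced unique ergodicity from the equicontinuity of such averages. Two things are needed to obtain a local limit theorem from them.

The first is a decay estimate, and here the neutral flow direction is the obstacle. Suppose that $A_Lv$ has almost the same $L^2$ norm as $v$. Then $v$ is almost invariant along long stable horocycles. Hence, for $t$ around $L/2$, the function $v\circ\geo_{-t}$ is almost invariant along both stable and unstable horocycles. Going around a quadrilateral of horocycles produces a displacement along the flow equal to the enclosed area, and Plancherel's theorem then forces $v\circ \geo_{-t}$ to be almost locally constant. This is impossible if $v$ has mean zero, or if it transforms by a nontrivial character of the deck group. So $A_L$ decreases the norm by a definite factor, and iteration gives stretched exponential decay.

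The second is an expansion near the trivial character. We need no spectral gap on a space of regular functions for this. For $L$ a small power of $t$, the operator $A_L$ acts on the functions that concern us like a projection of rank one, up to a negligible error. It is therefore enough to perturb that projection on the space of continuous functions.

Several ingredients are borrowed. The use of the Hopf argument and cross ratios to prove mixing is due to Babillot \cite{Bab}; see also \cite{CHT}. The link between the temporal function and the contact form is classical (see e.g.\ \cite{Liv}). Chernov \cite{Che} derived stretched exponential mixing from uniform nonintegrability, and the idea of combining nonintegrability with a doubling property, which appears here in Lemma \ref{lem:cramer}, is Dolgopyat's \cite{Dol}. The decomposition over characters and the use of time reversal are standard for abelian covers \cite{KaSu,FlRa,CaRa}, and Section \ref{sec:spectral} is a variant of the Nagaev--Guivarc'h method \cite{Gou}. We have not found the contraction estimate of Proposition \ref{prop:hopf} in the literature.

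\subsection{Organization of the paper}
Section \ref{sec:setting} fixes the setting and states the results. Section \ref{sec:renorm} recalls the classical properties of the Margulis measures and draws some consequences. Section \ref{sec:twisted} contains two elementary lemmas on $A_t$. The Hopf argument is in Section \ref{sec:hopf} and the local limit theorem in Section \ref{sec:spectral}. In Section \ref{sec:proofs} we pass to the unit speed parametrization and conclude.

\section{Setting and results}\label{sec:setting}

\subsection{Geodesic and horocycle flows}
Let $S$ be a closed, connected, oriented surface with a smooth metric of negative curvature, and let $M=T^1S$. We write $\geo_t$ for the geodesic flow, $X$ for its generator, $h>0$ for its topological entropy, and $m$ for its unique probability measure of maximal entropy. The stable and unstable horocycle flows, at unit speed, are $\horo_s$ and $\horo^+_s$. The generator of $\horo_s$ is $U$, and its unique invariant probability measure \cite{Marcus} is $\mu$. We use the following classical facts.
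\begin{itemize}
\item[(G1)] There are $\Lambda\ge\lambda>0$ and $C\geq1$ such that, for $t\ge0$, the map $\geo_t$ multiplies lengths of stable arcs by a factor in $[C^{-1}e^{-\Lambda t},Ce^{-\lambda t}]$. The same holds for $\geo_{-t}$ and unstable arcs.
\item[(G2)] The stable and unstable line bundles are of class $\mathscr C^1$ \cite{HiPu,HuKa}. Hence so are the horocycle flows and the strong and weak foliations.
\item[(G3)] These two line bundles span the kernel of a smooth contact form $\vartheta$. One has $\vartheta(X)=1$, and $X$ spans the kernel of $\diff\vartheta$.
\end{itemize}

\subsection{Abelian covers}
Let $\tS\to S$ be a connected Galois cover with deck group $\{D_k: k\in\Z^d\}$, and let $\tM=T^1\tS$. The flows and measures lift to $\tM$, where they keep their names. We identify functions on $M$ with $D_k$-invariant functions on $\tM$, which we call \emph{periodic}. For a periodic function, $m(u)$ is the integral over $M$. For a compactly supported function, $m(f)$ is the integral over $\tM$. The same convention applies to $\mu$.

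The cover determines $d$ harmonic $1$-forms on $S$ whose lifts are exact. Their primitives form a smooth Lipschitz map $\xi\colon\tS\to\R^d$ with $\xi\circ D_k=\xi+k$, which we view as a function on $\tM$. The \emph{geodesic winding cycle} is the periodic function
\[
F_t=\xi\circ\geo_t-\xi=\int_0^tb\circ\geo_r\diff r,\qquad b:=X\xi .
\]
The flip $(z,v)\mapsto(z,-v)$ conjugates $\geo_t$ to $\geo_{-t}$, and so preserves $m$. It turns $b$ into $-b$ and $F_t$ into $F_{-t}$. Since also $F_{-t}=-F_t\circ\geo_{-t}$, we have
\begin{equation}\label{eq:flip}
m(b)=0,\qquad\text{and $F_t$, $F_{-t}$, $-F_t$ have the same law under $m$.}
\end{equation}

\subsection{The results}
For $\alpha\in(0,1]$, let $\|f\|_\alpha$ be the sum of $\|f\|_\infty$ and the $\alpha$-H\"older constant of $f$ on $\tM$. For a positive definite matrix $\Sigma$, put $\|z\|_\Sigma^2=z\cdot\Sigma^{-1}z$.

\begin{bigthm}\label{thm:A}
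Let $\tM\to M$ be a $\Z^d$-cover as above.
\begin{itemize}
\item[(i)] The matrix $\Sigma=\lim_{t\to\infty}\frac1t\,m(F_tF_t^{\top})$ exists and is positive definite. Moreover $F_t/\sqrt t\to\mathcal N(0,\Sigma)$ in distribution, both under $m$ and under $\mu$.
\item[(ii)] Let $t_*=t_*(x,T)>0$ be any function on $M\times[2,\infty)$ such that $t_*-h^{-1}\log T$ is bounded. Set
\[
a(T)=\frac{h^{d/2}}{(2\pi)^{d/2}\sqrt{\det\Sigma}}\,\frac{T}{(\log T)^{d/2}},\qquad
\Phi_T(x)=\exp\Big(-\frac{\|F_{t_*}(x)\|_\Sigma^2}{2t_*}\Big).
\]
For each $\alpha\in(0,1]$ there is $C>0$ such that, for all $T\ge C$, $x\in\tM$, $R\ge1$, and all $\alpha$-H\"older $f$ supported in the ball $B(x,R)$,
\[
\Big|\int_0^Tf(\horo_sx)\diff s-a(T)\Phi_T(x)\mu(f)\Big|\le CR^{d+1}\|f\|_\alpha\,\frac{T}{(\log T)^{\frac{d+1}2}}.
\]
\end{itemize}
\end{bigthm}

\begin{remark}[Comparison with \cite{CaRa}]
Theorem A of \cite{CaRa} asserts the existence of $\Sigma$, of a function $F_*$ satisfying the central limit theorem, and of a function $t_*$ with $|T-e^{ht_*}|\le CT^{1-\varepsilon}$, for which the estimate in (ii) holds for $f\in\mathscr C^2_c(\tM)$ with an additional factor $\log\log T$. To recover it, take $F_*(x,t)=F_t(x)$, $t_*=h^{-1}\log T$ and $R=1+\dist(x,\supp f)+\diam(\supp f)$.

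The proof in \cite{CaRa} takes for $t_*$ the time at which the geodesic flow has shrunk the orbit segment to unit length. That choice is also admissible in (ii), by (M2) and \eqref{eq:unit} below. We claim the bound on $T-e^{ht_*}$ only for $t_*=h^{-1}\log T$, where it is trivial.
\end{remark}

The same proof gives Theorem B of \cite{CaRa}, again without a logarithmic loss. Let $\varpi(\ell,x)$ be the Margulis measure of the arc $\gamma_{x,\ell}=\{\horo_sx:0\le s\le\ell\}$, normalized as in \S\ref{sec:margulis}.

\begin{bigthm}\label{thm:B}
For $\ell>0$ and $\alpha\in(0,1]$ there is $C>0$ such that, for all $t\ge C$, $x\in \tM$, $R\geq1$, and all $\alpha$-H\"older $1$-forms $\eta$ supported in $B(x,R)$,
\[
\Big|\frac{(2\pi t)^{d/2}\sqrt{\det\Sigma}}{e^{ht}\,\varpi(\ell,x)}\int_{\geo_{-t}\gamma_{x,\ell}}\eta-\mu(\eta(U))\Big|\le \frac{CR^{d+1}\|\eta(U)\|_\alpha}{\sqrt t}.
\]
\end{bigthm}

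\begin{remark}[The compact case]
As a byproduct of their spectral analysis, Castorrini and Ravotti also obtain a power saving for horocycle averages on $M$ itself \cite[Theorem C]{CaRa}. We neither use nor reprove this. Our argument gives only the rate $\exp(-(\log T)^c)$ there.
\end{remark}

\begin{remark}[Constants]
From now on $C$ and $c$ are positive constants that depend only on the cover and on the H\"older exponent at hand. They may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. Likewise, $\eps(t)$ denotes a function of the form $C\exp(-t^c)$. Thus $t^N\eps(t^\theta)\le\eps(t)$ for fixed $N,\theta>0$.
\end{remark}

\section{Renormalization}\label{sec:renorm}

\subsection{Boxes}
Fix a small $\rho\in(0,1/2)$ and let $I=[-\rho,\rho]$. Given $z\in\tM$ and $p,q\in I$, let $[p,q]$ be the point where the local unstable horocycle of $\horo_pz$ meets the local weak stable leaf of $\horo^+_qz$. Put
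\[
\Psi(p,q,t)=\geo_{-t}[p,q],\qquad t\in\R .
\]
By (G2), $\Psi$ is $\mathscr C^1$ and embeds $I^3$. We call $\Psi(I^3)$ the \emph{box} centred at $z$. Define the $\mathscr C^1$ function $\beta\colon I^2\to[-1,1]$ by requiring that $\Psi(p,q,\beta(p,q))$ lie on the local stable horocycle of $\horo^+_qz$. Then
\[
q\mapsto\Psi(p,q,t)\ \text{ is an unstable arc,}\qquad p\mapsto\Psi(p,q,t+\beta(p,q))\ \text{ is a stable arc.}
\]

\begin{lemma}\label{lem:area}
For $p,p',q,q'\in I$ we have $|\beta(p,q)-\beta(p',q)-\beta(p,q')+\beta(p',q')|\asymp|p-p'|\,|q-q'|$.
\end{lemma}

\begin{proof}
The form $\vartheta$ vanishes on both kinds of arcs and $\vartheta(X)=1$, so $\Psi^*\vartheta=\partial_p\beta\diff p-\diff t$. By Stokes' theorem, the left side is the absolute value of the integral of $\Psi^*\diff\vartheta$ over $[p,p']\times[q,q']\times\{0\}$. The density of this form is continuous. It does not vanish, by (G3), because the surface $\Psi(I^2\times\{0\})$ is transverse to $X$.
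\end{proof}

\subsection{The Margulis measures}\label{sec:margulis}
We recall the following classical result; see also \cite[\S20.5]{KaHa} and \cite[Chapter 3]{PPS}.

\begin{proposition}[Margulis \cite{Margulis}, Marcus \cite{Marcus}]
The stable and unstable horocycles carry families of measures $m^-$ and $m^+$ with the following properties.
\begin{itemize}
\item[(M1)] The measure of an arc depends continuously on its initial point and its length. It is positive if and only if the length is positive.
\item[(M2)] $m^\pm(\geo_tJ)=e^{\pm ht}m^\pm(J)$.
\item[(M3)] Let $H$ be a weak unstable holonomy between two stable arcs, so that $H(y)$ lies on the unstable horocycle of $\geo_{r(y)}y$. Then $H^*m^-=e^{-hr}m^-$.
\item[(M4)] In a box, let $\nu^-$ and $\nu^+$ be the pullbacks to $I$ of $m^-$ and $m^+$ under $p\mapsto\horo_pz$ and $q\mapsto\horo_q^+z$. Then $\Psi^*m\asymp\nu^-\times\nu^+\times\diff t$ on $I^3$.
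\item[(M5)] The motion $\mar_s$ along stable horocycles at unit speed with respect to $m^-$ is a continuous flow that preserves $m$.
\end{itemize}
\end{proposition}

By (M1) and compactness, and by (M2), respectively,
\begin{gather}
m^\pm(J)\asymp|J|\quad\text{for arcs of length }|J|\ge1,\label{eq:unit}\\
\geo_{-t}\circ\mar_s=\mar_{e^{ht}s}\circ\geo_{-t}.\label{eq:comm}
\end{gather}
Write $\mar_sx=\horo_{\sigma(s,x)}x$ and $\sigma(x)=\sigma(1,x)$. By (M5), the increasing function $s\mapsto m(\sigma(s,\cdot))$ is additive, hence linear. After multiplying $m^-$ by a constant we may therefore assume that
\begin{equation}\label{eq:norm}
m(\sigma)=1 .
\end{equation}

\begin{lemma}\label{lem:doubling}
There are $\gamma\in(0,1]$ and $N>0$ such that, for every arc $J$ with $|J|\le1$:
\begin{itemize}
\item[(i)] $c|J|^{1/\gamma}\le m^\pm(J)\le C|J|^\gamma$;
\item[(ii)] if $J$ is unstable and $J'\subset J$ is an arc with $|J'|=|J|/3$, then $m^+(J')\ge c\,m^+(J)$.
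\end{itemize}
Moreover, balls of radius $r\le1$ have $m$-measure at least $cr^N$.
\end{lemma}

\begin{proof}
Say $J$ is unstable, and choose $t\ge0$ with $|\geo_tJ|=1$. Then $m^+(J)\asymp e^{-ht}$ and $ce^{-\Lambda t}\le|J|\le Ce^{-\lambda t}$, which gives (i). The infinitesimal expansion rate is Lipschitz by (G2), and $\int_0^t|\geo_rJ|\diff r\le C$ by (G1). So $\geo_t$ has bounded distortion on $J$, and $|\geo_tJ'|\ge c$. Now (ii) follows from (i) and (M2). The last claim follows from (i) and (M4).
\end{proof}

The next lemma says that the time lag between two well separated strands of a box does not concentrate near any arithmetic progression.

\begin{lemma}\label{lem:cramer}
Let $p,p'\in I$ with $|p-p'|\ge\rho/2$. For all $\tau\in\R$ and $Z,Z'\in\C$,
\[
\int_I\big|Ze^{i\tau\beta(p,q)}-Z'e^{i\tau\beta(p',q)}\big|^2\diff\nu^+(q)\ge c\min(1,\tau^2)\,|Z|^2 .
\]
\end{lemma}

\begin{proof}
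Let $\Delta(q)=\beta(p,q)-\beta(p',q)$, so that the integrand is $|Ze^{i\tau\Delta(q)}-Z'|^2$. By Lemma \ref{lem:area}, $|\Delta(q)-\Delta(q')|\asymp|q-q'|$. Cut $I$ into equal intervals $J$ of length $\asymp1/\max(1,|\tau|)$, on each of which $\tau\Delta$ varies by at most $1$. If $q$ is in the first third of $J$ and $q'$ is in the last third, then $|e^{i\tau\Delta(q)}-e^{i\tau\Delta(q')}|\ge c\min(1,|\tau|)$. Hence $|Ze^{i\tau\Delta}-Z'|\ge\frac c2\min(1,|\tau|)|Z|$ on the whole of one of these two thirds. Apply Lemma \ref{lem:doubling}(ii) and sum over $J$.
\end{proof}

\section{Twisted spaces and averaging operators}\label{sec:twisted}

For $\omega\in[-\pi,\pi]^d$, call a function $f$ on $\tM$ \emph{$\omega$-periodic} if $f\circ D_k=e^{i\omega\cdot k}f$ for all $k$. Then $|f|$ is periodic, and we set $\|f\|_{L^2}^2=m(|f|^2)$. The flows $\geo_t$ and $\mar_s$ act unitarily on the resulting Hilbert space. For $t\ge0$ and $f$ bounded and continuous on $\tM$, let
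\begin{equation}\label{eq:A}
A_tf(x)=\int_0^1f(\geo_{-t}\mar_sx)\diff s=e^{-ht}\int_0^{e^{ht}}f(\mar_s\geo_{-t}x)\diff s .
\end{equation}
This operator preserves $\omega$-periodicity and does not increase $\|\cdot\|_\infty$ or $\|\cdot\|_{L^2}$. For periodic $u$ we have $m(A_tu)=m(u)$. The first lemma is Marcus's equicontinuity, with a modulus.

\begin{lemma}\label{lem:holder}
Let $\alpha'=\min(\alpha,\gamma)$. Then $\|A_tf\|_{\alpha'}\le C\|f\|_\alpha$ for all $t\ge0$. Moreover, $\sigma$ is H\"older continuous.
\end{lemma}

\begin{proof}
Let $x,y$ be at a small distance $\delta$. By (G2), the points $\horo_ux$ and $\horo_uy$ are $O(\delta)$-close for $0\le u\le\sigma(x)$. Let $H(\horo_ux)$ be the intersection of the local weak unstable leaf of $\horo_ux$ with the local stable horocycle of $\horo_uy$. By transversality, $H(\horo_ux)=\horo_{u+O(\delta)}y$, and this point is joined to $\horo_ux$ by a flow segment and an unstable arc, both of length $O(\delta)$.

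Write $H(\mar_sx)=\mar_{\theta(s)}y$. Then $\theta(0)=O(\delta^\gamma)$ by Lemma \ref{lem:doubling}(i), and $\theta'=1+O(\delta)$ by (M3). By (G1), the points $\geo_{-t}\mar_sx$ and $\geo_{-t}\mar_{\theta(s)}y$ are $O(\delta)$-close for all $t\ge0$. Therefore
\[
A_tf(x)=\int_0^1f(\geo_{-t}\mar_{\theta(s)}y)\diff s+O(\delta^\alpha\|f\|_\alpha)=A_tf(y)+O\big((\delta^\alpha+\delta^\gamma)\|f\|_\alpha\big).
\]
Finally, $\horo_{\sigma(x)+O(\delta)}y=\mar_{\theta(1)}y$ and $\theta(1)=1+O(\delta^\gamma)$. So $|\sigma(x)-\sigma(y)|\le C\delta^{\gamma^2}$ by Lemma \ref{lem:doubling}(i).
\end{proof}

The second lemma says that an extra average can be inserted at little cost.

\begin{lemma}\label{lem:insert}
For $r,t,L\ge0$, $f$ bounded and continuous, and $w$ bounded and Lipschitz,
\[
\big\|A_r(w\cdot f\circ\geo_{-t-L})-A_r\big(w\cdot(A_tf)\circ\geo_{-L}\big)\big\|_\infty\le Ce^{-cL}\big(\|w\|_\infty+\Lip(w)\big)\|f\|_\infty .
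\]
In particular, taking $r=0$ and $w=1$,
\begin{equation}\label{eq:semigroup}
\|A_{t+L}f-A_LA_tf\|_\infty\le Ce^{-cL}\|f\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=e^{-h(r+L)}$. By \eqref{eq:comm}, the value of the second term at $x$ is
\[
\int_0^1\!\!\int_0^1w(\geo_{-r}\mar_sx)\,f(\geo_{-r-t-L}\mar_{s+\delta s'}x)\diff s\diff s' .
\]
The point $\geo_{-r}\mar_{s+\delta s'}x=\mar_{e^{-hL}s'}\geo_{-r}\mar_sx$ is within $Ce^{-\gamma hL}$ of $\geo_{-r}\mar_sx$. So we may replace $s$ by $s+\delta s'$ in the argument of $w$, within the stated error. Translating the variable $s$ then gives the first term, up to $2\delta\|w\|_\infty\|f\|_\infty$.
\end{proof}

\section{A quantitative Hopf argument}\label{sec:hopf}

\begin{proposition}\label{prop:hopf}
Let $v$ be $\omega$-periodic and $\alpha$-H\"older. If $\omega\ne0$, put $\kappa=|\omega|$. If $\omega=0$, put $\kappa=1$ and assume that $m(v)=0$. Then, for all $L\ge C/\kappa$,
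\[
\|A_Lv\|_{L^2}\le(1-c\kappa^2)\|v\|_{L^2}+Ce^{-cL}\|v\|_\alpha .
\]
\end{proposition}

For a bounded Borel set $K\subset\tM$, write $\Var_K(f)=\iint_{K\times K}|f(x)-f(y)|^2\diff m(x)\diff m(y)$. Let $L\ge20$ and set
\[
v_t=v\circ\geo_{-t},\qquad \delta=e^{-\alpha\lambda L/5}\|v\|_\alpha,\qquad
\cE=\big(\|v\|_{L^2}^2-\|A_Lv\|_{L^2}^2\big)+L^{-2}\|v\|_{L^2}^2+\delta^2 .
\]

\begin{lemma}\label{lem:box}
For every box $B$ we have $\displaystyle\int_{L/2}^{3L/4}\Var_B(v_t)\diff t\le CL\cE$.
\end{lemma}

\begin{proof}
We write $\E$ for the integral over $(p,p',q)\in I^3$ with respect to $\nu^-\times\nu^-\times\nu^+$.

\smallskip
\emph{Step I (Stable direction).} Let $\varsigma$ be the spectral measure of $v$ for the unitary group of $(\mar_s)$, and let $\ell=e^{hL}$. By \eqref{eq:A},
\[
\|v\|_{L^2}^2-\|A_Lv\|_{L^2}^2=\int\Big(1-\frac{\sin^2(\ell\tau/2)}{(\ell\tau/2)^2}\Big)\diff\varsigma(\tau)\ge c\int\min(1,\ell^2\tau^2)\diff\varsigma(\tau).
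\]
Since $\|v\circ\mar_s-v\|_{L^2}^2=\int|e^{is\tau}-1|^2\diff\varsigma(\tau)$, it follows from \eqref{eq:comm} that
\begin{equation}\label{eq:stable}
\|v_t\circ\mar_s-v_t\|_{L^2}^2=\|v\circ\mar_{e^{ht}s}-v\|_{L^2}^2\le C\cE\qquad\text{for }t\le L,\ |s|\le C .
\end{equation}

Put $V(p,q,t)=v(\Psi(p,q,t+\beta(p,q)))$. Let $j$ be an integer, let $t\in[0,1]$, and let $y=\Psi(p,q,t+\beta(p,q))$. Then
\[
V(p,q,j+t)=v_j(y),\qquad V(p',q,j+t)=v_j(\mar_sy),
\]
where $|s|\le C$. For fixed $(p,q,t)$, we have $\diff s\asymp\diff\nu^-(p')$ by (M3). By (M4) and the flow invariance of $m$, the image of $\nu^-\times\nu^+\times\diff t$ under $(p,q,t)\mapsto y$ is at most $Cm$, and it is carried by a set of bounded diameter. Together with \eqref{eq:stable}, this gives
\begin{equation}\label{eq:unittime}
\E\int_j^{j+1}|V(p,q,t)-V(p',q,t)|^2\diff t\le C\cE,\qquad
\E\int_j^{j+1}|V(p,q,t)|^2\diff t\le C\|v\|_{L^2}^2,
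\end{equation}
the first inequality for $j\le L$ and the second for all $j$.

\smallskip
\emph{Step II (Unstable direction).} By (G1),
\begin{equation}\label{eq:unstable}
|v(\Psi(p,q,t))-v(\Psi(p,0,t))|\le C\delta\qquad\text{for }t\ge L/5 .
\end{equation}
Let $\psi\colon\R\to[0,1]$ be $(5/L)$-Lipschitz, supported in $[L/5,L]$, and equal to $1$ on $[2L/5,4L/5]$. Define
\[
W_p(t)=\psi(t)\,v(\Psi(p,0,t)).
\]
By \eqref{eq:unstable}, and since $|\beta|\le1$,
\[
W_p(t+\beta(p,q))=\psi(t)V(p,q,t)+O\big(\delta+L^{-1}|V(p,q,t)|\big).
\]
Both $W_p(t+\beta(p,q))$ and $\psi(t)$ vanish unless $t\in[0,L+1]$. Summing \eqref{eq:unittime} over $j$, we get
\begin{equation}\label{eq:lag}
\E\,\big\|W_p(\cdot+\beta(p,q))-W_{p'}(\cdot+\beta(p',q))\big\|_{L^2(\R)}^2\le CL\cE .
\end{equation}

\smallskip
\emph{Step III (Flow direction).} By Plancherel's theorem, \eqref{eq:lag} reads
\[
\int_\R\E\,\big|\widehat W_p(\tau)e^{i\tau\beta(p,q)}-\widehat W_{p'}(\tau)e^{i\tau\beta(p',q)}\big|^2\diff\tau\le CL\cE .
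\]
For each $p$, the points $p'$ with $|p-p'|\ge\rho/2$ have $\nu^-$-measure at least $c$. So Lemma \ref{lem:cramer} gives
\[
\E\int_\R\min(1,\tau^2)|\widehat W_p(\tau)|^2\diff\tau\le CL\cE .
\]
By Plancherel's theorem again,
\[
\E\sup_{|r|\le2}\|W_p(\cdot+r)-W_p\|_{L^2(\R)}^2\le CL\cE .
\]
By the triangle inequality, we may therefore replace the two lags in \eqref{eq:lag} by arbitrary $r,r'\in I$:
\begin{equation}\label{eq:nolag}
\E\,\|W_p(\cdot+r)-W_{p'}(\cdot+r')\|_{L^2(\R)}^2\le CL\cE .
\end{equation}
For $t\in[L/2,3L/4]$ and $(p,q,r)\in I^3$, \eqref{eq:unstable} gives $v_t(\Psi(p,q,r))=W_p(t+r)+O(\delta)$. Integrate \eqref{eq:nolag} over $r,r'\in I$ and use (M4) to conclude.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hopf}]
Let $\cF$ be a bounded Borel fundamental domain, let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and let $K=\cF\cup\bigcup_jD_{e_j}\cF$. Cover $K$ by finitely many boxes $B_i$ whose interiors have connected union. If $m(B\cap B')>0$, comparison with a point of $B\cap B'$ shows that $\Var_{B\cup B'}\le C(B,B')(\Var_B+\Var_{B'})$. Hence $\Var_K\le C\sum_i\Var_{B_i}$. By Lemma \ref{lem:box}, there is a $t$ with $\Var_K(v_t)\le C\cE$.

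If $\omega=0$, then $\Var_K(v_t)\ge\Var_\cF(v_t)=2\|v\|_{L^2}^2$. If $\omega\ne0$, let $\bar v$ be the mean of $v_t$ on $K$. For each $j$,
\[
|e^{i\omega_j}-1|^2\,\|v\|_{L^2}^2=\int_\cF|v_t\circ D_{e_j}-v_t|^2\diff m\le4\int_K|v_t-\bar v|^2\diff m\le C\Var_K(v_t).
\]
In both cases $\kappa^2\|v\|_{L^2}^2\le C_0\cE$ for a constant $C_0$. If $L^2\ge2C_0/\kappa^2$, the term $L^{-2}\|v\|_{L^2}^2$ in $\cE$ can be absorbed, and we obtain
\[
\|A_Lv\|_{L^2}^2\le\Big(1-\frac{\kappa^2}{2C_0}\Big)\|v\|_{L^2}^2+\delta^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:decay}
\begin{itemize}
\item[(i)] If $u$ is periodic, then $\|A_tu-m(u)\|_\infty\le\eps(t)\|u\|_\alpha$ for all $t\geq0$.
\item[(ii)] If $f$ is $\omega$-periodic and $|\omega|\ge t^{-3/10}$, then $\|A_tf\|_\infty\le\eps(t)\|f\|_\alpha$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i) put $f=u-m(u)$. We may assume that $\|f\|_\alpha=1$ and that $t$ is large. Let $k=\lfloor t^{2/3}\rfloor$ and $L=t/k$. In both cases $\kappa\ge t^{-3/10}$, so $\kappa L\ge t^{1/30}$. By Lemma \ref{lem:holder}, the functions $A_{jL}f$ are uniformly bounded in $\|\cdot\|_{\alpha'}$. Proposition \ref{prop:hopf}, applied to them with the exponent $\alpha'$, and \eqref{eq:semigroup} give
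\[
\|A_{(j+1)L}f\|_{L^2}\le(1-c\kappa^2)\|A_{jL}f\|_{L^2}+Ce^{-cL}.
\]
Since $k\kappa^2\ge ct^{1/15}$, we get $\|A_tf\|_{L^2}\le e^{-ck\kappa^2}+Cke^{-cL}\le\eps(t)$.

Let $Y=\|A_tf\|_\infty$. By Lemma \ref{lem:holder}, $|A_tf|\ge Y/2$ on some ball of radius $cY^{1/\alpha'}$. By Lemma \ref{lem:doubling}, $Y^{2+N/\alpha'}\le C\|A_tf\|_{L^2}^2$. Hence $Y\le\eps(t)$.
\end{proof}

\section{The spectral picture near the trivial character}\label{sec:spectral}

\subsection{The covariance matrix}
Let $u$ be periodic. Lemma \ref{lem:insert}, with $t=L=\ell/2$ and $w$ a component of $b$, and Corollary \ref{cor:decay}(i) give, for $r,\ell\ge0$,
\begin{equation}\label{eq:twopoint}
\|A_r(b\cdot u\circ\geo_{-\ell})-m(u)A_rb\|_\infty\le\eps(\ell)\|u\|_\alpha,\qquad\|A_rb\|_\infty\le\eps(r).
\end{equation}
Take $r=0$, take for $u$ a component of $b$, and integrate over $M$. Since $m(b)=0$, the matrix $\Gamma(r)=m\big(b\,(b\circ\geo_r)^\top\big)$ is $O(\eps(|r|))$. Therefore
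\begin{equation}\label{eq:cov}
m(F_tF_t^\top)=\int_{-t}^t(t-|r|)\Gamma(r)\diff r=t\Sigma-\Sigma'+O(\eps(t)),
\end{equation}
where $\Sigma=\int_\R\Gamma(r)\diff r$ and $\Sigma'=\int_\R|r|\Gamma(r)\diff r$. In particular, the limit defining $\Sigma$ in Theorem \ref{thm:A} exists, and $\Sigma$ is symmetric and positive semidefinite.

\subsection{Perturbing a projection}
Let $\chi_\omega=e^{i\omega\cdot\xi}$. This function is $\omega$-periodic and Lipschitz, uniformly in $\omega\in[-\pi,\pi]^d$. For $u\in\mathscr C^0(M)$, put
\begin{equation}\label{eq:twist}
A^\omega_tu(x)=\overline{\chi_\omega}\,A_t(\chi_\omega u)(x)=\int_0^1e^{i\omega\cdot(\xi(\geo_{-t}\mar_sx)-\xi(x))}\,u(\geo_{-t}\mar_sx)\diff s .
\end{equation}

\begin{proposition}\label{prop:small}
For $t\ge C$, $|\omega|\le t^{-3/10}$ and $u$ periodic,
\[
\big\|A^\omega_tu-m(u)\,e^{-t\,\omega\cdot\Sigma\omega/2}\big\|_\infty\le\Big(C\big(|\omega|+t^{11/10}|\omega|^4\big)e^{-t\,\omega\cdot\Sigma\omega/2}+\eps(t)\Big)\|u\|_\alpha .
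\]
Moreover, $\Sigma$ is positive definite.
\end{proposition}

\begin{proof}
Assume that $\|u\|_\alpha=1$ and, in view of Corollary \ref{cor:decay}(i), that $\omega\neq0$. Put $k=\lfloor t^{29/30}\rfloor$, $L=t/k\asymp t^{1/30}$ and $\delta=|\omega|L$. Then
\begin{equation}\label{eq:sizes}
\delta\le Ct^{-4/15},\qquad\delta^2\le C|\omega|,\qquad k\delta^4\le Ct^{11/10}|\omega|^4\le Ct^{-1/10}.
\end{equation}

\emph{Step I (An operator with a spectral gap).} On $\mathscr C^0(M)$, consider the rank one projection $\Pi u=m(u)$ and the operator
\[
Q=\Pi+(A_L^\omega-A_L).
\]
By \eqref{eq:twist}, $\|Q-\Pi\|\le C\delta$. Also, $(z-\Pi)^{-1}$ has norm at most $3/\dist(z,\{0,1\})$. By the Neumann series, $\|(z-Q)^{-1}\|\le6/\dist(z,\{0,1\})$ whenever this distance is at least $C\delta$. The Riesz projection $P$ of $Q$ for the disc $|z-1|<1/2$ is thus $O(\delta)$-close to $\Pi$, and has rank one. Cauchy's formula on a circle $|z|=C\delta$ then gives
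\[
Q^j=\zeta^jP+O((C\delta)^j),\qquad\zeta=1+O(\delta).
\]

Let $u_j=A^\omega_{jL}u$. By Lemma \ref{lem:holder}, $\|u_j\|_{\alpha'}\le C$ for all $j$. So \eqref{eq:semigroup} and Corollary \ref{cor:decay}(i) give
\[
u_{j+1}=Qu_j+(A_L-\Pi)u_j+O(e^{-cL})=Qu_j+O(\eps(t)).
\]
Iterating, we get, uniformly on $M$,
\begin{equation}\label{eq:iterate}
A^\omega_{jL}u=\zeta^jPu_0+O\big((C\delta)^j+j\max(1,|\zeta|)^j\eps(t)\big).
\end{equation}

\emph{Step II (The eigenvalue).} Let $\varphi(\ell)=m(\overline{\chi_\omega}\cdot\chi_\omega\circ\geo_{-\ell})$. Apply Lemma \ref{lem:insert} with $r=0$, $w=\overline{\chi_\omega}$ and $f=\chi_\omega$, and integrate over $M$. This gives
\[
\varphi((j+1)L)=m\big(\overline{\chi_\omega}\cdot(\chi_\omega\,A^\omega_{jL}1)\circ\geo_{-L}\big)+O(\eps(t)).
\]
Inserting \eqref{eq:iterate} for the constant function, with $j=4$ and $j=5$, we find
\[
\varphi(6L)=\zeta\,\varphi(5L)+O(\delta^4+\eps(t)).
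\]
On the other hand, $\varphi(\ell)=m(\cos(\omega\cdot F_\ell))$ by \eqref{eq:flip}. So Taylor's formula and \eqref{eq:cov} give
\[
\varphi(\ell)=1-\tfrac12\,\omega\cdot(\ell\Sigma-\Sigma')\omega+O(\delta^4+\eps(t))\qquad\text{for }\ell=5L,\,6L .
\]
Dividing, and using $L|\omega|^2\le\delta^2$, we obtain $\zeta=e^{-L\,\omega\cdot\Sigma\omega/2}(1+O(\delta^4+\eps(t)))$. By \eqref{eq:sizes},
\begin{equation}\label{eq:zeta}
\zeta^k=e^{-t\,\omega\cdot\Sigma\omega/2}\big(1+O(t^{11/10}|\omega|^4+\eps(t))\big),\qquad\max(1,|\zeta|)^k\le C .
\end{equation}

\emph{Step III (The amplitude).} We have $\xi(\geo_{-2L}\mar_sx)-\xi(x)=O(1)-\int_0^{2L}b(\geo_{-r}\mar_sx)\diff r$. Expanding the exponential in \eqref{eq:twist} to first order,
\[
A^\omega_{2L}u=A_{2L}u-i\omega\cdot\int_0^{2L}A_r(b\cdot u\circ\geo_{r-2L})\diff r+O(|\omega|+\delta^2).
\]
By \eqref{eq:twopoint}, the integrand is $O(\eps(r)+\eps(2L-r))$, so the integral is bounded. Hence $A^\omega_{2L}u=m(u)+O(|\omega|+\eps(t))$. Step II gives $\zeta^2=1+O(\delta^2+\eps(t))$, so \eqref{eq:iterate} with $j=2$ yields
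\[
Pu_0=m(u)+O(|\omega|+\eps(t)).
\]
This, \eqref{eq:zeta}, and \eqref{eq:iterate} with $j=k$ prove the estimate.

Finally, suppose that $\Sigma$ has a nontrivial kernel, and take $\omega$ in it with $|\omega|=t^{-3/10}$. As $t\to\infty$, the estimate just proved gives $A^\omega_t1\to1$, whereas Corollary \ref{cor:decay}(ii) gives $A^\omega_t1\to0$. So $\Sigma$ is positive definite.
\end{proof}

\subsection{The local limit theorem}
Let $G_t(z)=(2\pi t)^{-d/2}(\det\Sigma)^{-1/2}\exp(-\|z\|_\Sigma^2/2t)$. The map $\xi$ is Lipschitz and $\xi\circ D_k=\xi+k$. So a ball of radius $R\geq1$ contains at most $CR^d$ points of any orbit of the deck group, and its measure under $m$ or $\mu$ is at most $CR^d$.

\begin{proposition}\label{prop:llt}
Let $f$ be $\alpha$-H\"older and supported in $B(x,R)$, with $R\ge1$. For all $t\ge C$ and $y\in\tM$,
\[
\big|A_tf(y)-m(f)\,G_t(\xi(y)-\xi(x))\big|\le CR^{d+1}\|f\|_\alpha\,t^{-\frac{d+1}2}.
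\]
\end{proposition}

\begin{proof}
Adding a constant to $\xi$ does not change $A^\omega_t$, so we may assume that $\xi(x)=0$. Define the periodic functions
\[
u_\omega=\sum_{k\in\Z^d}(\overline{\chi_\omega}f)\circ D_k .
\]
Then $\|u_\omega\|_\alpha\le CR^d\|f\|_\alpha$ and $m(u_\omega)=m(\overline{\chi_\omega}f)=m(f)+O(|\omega|R^{d+1}\|f\|_\infty)$. Since $\chi_\omega u_\omega=\sum_ke^{-i\omega\cdot k}f\circ D_k$, Fourier inversion gives
\[
A_tf(y)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{i\omega\cdot\xi(y)}A^\omega_tu_\omega(y)\diff\omega .
\]
Use Corollary \ref{cor:decay}(ii) where $|\omega|\ge t^{-3/10}$, and Proposition \ref{prop:small} elsewhere. The right side becomes
\[
\frac{m(f)}{(2\pi)^d}\int_{\R^d}e^{i\omega\cdot\xi(y)-t\,\omega\cdot\Sigma\omega/2}\diff\omega=m(f)\,G_t(\xi(y)),
\]
up to an error of at most $R^{d+1}\|f\|_\alpha$ times
\[
\eps(t)+C\int_{\R^d}\big(|\omega|+t^{11/10}|\omega|^4\big)e^{-ct|\omega|^2}\diff\omega\le Ct^{-\frac{d+1}2}.\qedhere
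\]
\end{proof}

\section{Horocycle ergodic integrals and proofs of the theorems}\label{sec:proofs}

\subsection{Changing the parametrization}
For $f$ bounded and $\alpha$-H\"older on $\tM$, let
\[
f^\sharp(y)=\int_0^{\sigma(y)}f(\horo_sy)\diff s .
\]
By (G2) and Lemma \ref{lem:holder}, $f^\sharp$ is H\"older for an exponent depending only on $\alpha$ and the surface, with norm at most $C\|f\|_\alpha$. If $f$ is supported in $B(x,R)$, then $f^\sharp$ is supported in $B(x,R+C)$.

\begin{lemma}\label{lem:timechange}
Let $x\in\tM$ and $T\ge C$, and define $t$ by $e^{ht}=\varpi(T,x)$. Then $e^{ht}=T(1+O(\eps(t)))$ and
\begin{equation}\label{eq:timechange}
\int_0^Tf(\horo_sx)\diff s=e^{ht}A_tf^\sharp(\geo_tx)+O(\|f\|_\infty).
\end{equation}
Moreover, if $f$ is periodic or compactly supported, then $m(f^\sharp)=\mu(f)$.
\end{lemma}

\begin{proof}
Let $\Theta(s)=\int_0^{\sigma(s,x)}f(\horo_rx)\diff r$, so that $f^\sharp(\mar_sx)=\Theta(s+1)-\Theta(s)$. By \eqref{eq:A},
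\[
e^{ht}A_tf^\sharp(\geo_tx)=\int_0^{e^{ht}}f^\sharp(\mar_sx)\diff s=\int_0^1\big(\Theta(e^{ht}+s)-\Theta(s)\big)\diff s=\Theta(e^{ht})+O(\|f\|_\infty).
\]
This is \eqref{eq:timechange}, because $\sigma(e^{ht},x)=T$. For $f=1$ we have $f^\sharp=\sigma$, so Corollary \ref{cor:decay}(i) and \eqref{eq:norm} give $T=e^{ht}(1+O(\eps(t)))$.

For periodic $f$, \eqref{eq:timechange} and Corollary \ref{cor:decay}(i) now show that $\frac1T\int_0^Tf\circ\horo_s\diff s$ tends uniformly to $m(f^\sharp)$. Integrating against $\mu$ gives $m(f^\sharp)=\mu(f)$. For compactly supported $f$, apply this to $\sum_kf\circ D_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We begin with (ii). Let $t$ be as in Lemma \ref{lem:timechange}, so that $t=h^{-1}\log T+O(1)$. Apply Proposition \ref{prop:llt} to $f^\sharp$ at $y=\geo_tx$. Since $\xi(y)-\xi(x)=F_t(x)$, Lemma \ref{lem:timechange} gives
\[
\int_0^Tf(\horo_sx)\diff s=T\mu(f)\,G_t(F_t(x))+O\big(R^{d+1}\|f\|_\alpha\,T\,t^{-\frac{d+1}2}\big).
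\]
Both $t-t_*$ and $F_t(x)-F_{t_*}(x)$ are bounded, and
\begin{equation}\label{eq:gauss}
|\partial_tG_t(z)|+|\nabla G_t(z)|\le Ct^{-\frac{d+1}2}\qquad(t\ge1,\ z\in\R^d).
\end{equation}
As $|\mu(f)|\le CR^d\|f\|_\infty$, we may replace $t$ by $t_*$ in the main term. Finally,
\[
T\,G_{t_*}(F_{t_*}(x))=\frac{T\,\Phi_T(x)}{(2\pi t_*)^{d/2}\sqrt{\det\Sigma}}=a(T)\Phi_T(x)+O\big(T(\log T)^{-\frac d2-1}\big),
\]
and (ii) follows.

For (i), only the central limit theorem remains. Fix $\theta\in\R^d$ and put $\omega=\theta/\sqrt t$. Let $u$ be periodic and H\"older. The invariance of $m$, \eqref{eq:twist} and Proposition \ref{prop:small} give
\begin{equation}\label{eq:char}
m(u\,e^{i\omega\cdot F_t})=m(u\circ\geo_{-t}\cdot e^{-i\omega\cdot F_{-t}})=m(A_t^{-\omega}u)+O(|\omega|\,\|u\|_\infty)\xrightarrow[t\to\infty]{}m(u)\,e^{-\theta\cdot\Sigma\theta/2}.
\end{equation}
With $u=1$, this is the central limit theorem under $m$. By (G1), $F_t(\horo_sy)=F_t(y)+O(1)$ for $0\le s\le\sigma(y)$ and $t\geq0$. So Lemma \ref{lem:timechange} gives
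\[
\mu(e^{i\omega\cdot F_t})=m\big((e^{i\omega\cdot F_t})^\sharp\big)=m(\sigma\,e^{i\omega\cdot F_t})+O(|\omega|).
\]
Now \eqref{eq:char} with $u=\sigma$, together with \eqref{eq:norm}, is the central limit theorem under $\mu$.\qed

\subsection{Proof of Theorem \ref{thm:B}}
Here the constants may depend on $\ell$. Let $f=\eta(U)$ and $r=h^{-1}\log\varpi(\ell,x)$, so that $|r|\le C$. The arc $\geo_{-t}\gamma_{x,\ell}$ starts at $\geo_{-t}x$ and has Margulis measure $e^{h(t+r)}$. By \eqref{eq:timechange},
\[
\int_{\geo_{-t}\gamma_{x,\ell}}\eta=e^{ht}\,\varpi(\ell,x)\,A_{t+r}f^\sharp(\geo_rx)+O(\|f\|_\infty).
\]
By Proposition \ref{prop:llt}, Lemma \ref{lem:timechange} and \eqref{eq:gauss},
\[
A_{t+r}f^\sharp(\geo_rx)=\mu(f)\,G_t(0)+O\big(R^{d+1}\|f\|_\alpha\,t^{-\frac{d+1}2}\big).
\]
Dividing by $G_t(0)$ gives the result.\qed

\end{document}
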